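\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{A short proof of the Gursky--Viaclovsky theorem
on manifolds with negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $(M^n,g)$ is a closed connected Riemannian manifold with
$n\geq 3$, Ricci tensor $Ric$ and scalar curvature $R$.
Gursky and Viaclovsky \cite{GV} showed that a metric with $Ric<0$ is conformal
to one with $Ric<0$ and $\det(Ric)$ constant, unique up to scaling.
This is the case $k=n$, $t=0$ of their main theorem, for which we give a
short proof.

\begin{definition}
For $1\leq k\leq n$, write $\sigma_k$ for the $k$th elementary symmetric
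polynomial on $\mathbf{R}^n$, $\Gamma_k^+$ for the component of
$\{\sigma_k>0\}$ containing $(1,\dots,1)$, and $\Gamma_k^-=-\Gamma_k^+$.
On $\Gamma_k^{\pm}$ put $\sigma_k^{1/k}=\pm|\sigma_k|^{1/k}$.
\end{definition}
We apply this notation to symmetric matrices and tensors through their
eigenvalues. The tensor of interest is
\begin{align*}
A^t_g=\frac{1}{n-2}\left(Ric-\frac{t}{2(n-1)}Rg\right).
\end{align*}

\begin{theorem}[Gursky--Viaclovsky]
\label{main}
Let $t<1$ and suppose that $A^t_g\in\Gamma_k^-$. For every smooth negative
function $f$ on $M$ there is exactly one smooth metric $\tilde g=e^{2w}g$ with
$A^t_{\tilde g}\in\Gamma_k^-$ and
\begin{align}
\label{geom}
\sigma_k^{1/k}(A^t_{\tilde g})=f,
\end{align}
the eigenvalues being taken with respect to $\tilde g$.
\end{theorem}

Set $a=\frac{1-t}{n-2}>0$. The conformal transformation law of the Ricci
tensor gives $-A^t_{\tilde g}=W[w]$, where
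\begin{align}
\label{W}
W[w]=\nabla^2w+a(\Delta w)g+\frac{2-t}{2}|\nabla w|^2g-dw\otimes dw-A^t_g.
\end{align}
Taking eigenvalues with respect to $g$ and writing $F=\sigma_k^{1/k}$, we see
that (\ref{geom}) is the case $h=\frac12\log(-f)$ of
\begin{align}
\label{PDE}
F(W[w])=e^{2(w+h)},\qquad W[w]\in\Gamma_k^+.
\end{align}
By a \emph{solution with datum $h$} we mean a $C^2$ function satisfying both
conditions in (\ref{PDE}).

Most of \cite{GV} is devoted to the $C^1$ and $C^2$ estimates. Each is obtained
by differentiating (\ref{PDE}) and applying the maximum principle to an
auxiliary function, and the Evans--Krylov theorem then gives a
$C^{2,\alpha}$ bound. Li and Sheng \cite{LS} found a parabolic proof.
Local estimates for equations of this kind are due to Chen \cite{Chen},
Guan \cite{Guan} and Yuan \cite{Yuan}, among others, and Zhang \cite{Zhang}
recently simplified the auxiliary function in the gradient estimate.
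All of these rest on computations with the differentiated equation.

The proof below needs no such computation. The maximum principle, applied to
the difference of two solutions, shows that solutions converge uniformly when
their data do. If their derivatives were unbounded, we could rescale so that
the first and second derivatives have size one. The rescaled functions would
converge uniformly to a constant, and the Evans--Krylov theorem would make the
convergence $C^2$, which is absurd. Thus the estimate that every proof uses to
pass from $C^2$ to $C^{2,\alpha}$ also yields the $C^1$ and $C^2$ bounds.
We apply it only to functions already bounded in $C^2$, and we do not use the
theory of equations with quadratic growth in the gradient \cite{Trudinger}.

The ingredients have precedents. Taming a quadratic gradient term by comparing
solutions at nearby parameter values is a device from semilinear theory,
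associated with Tomi \cite{Tomi}, von Wahl, and Amann and Crandall \cite{AC}.
Guo and Song \cite{GS} derive equicontinuity from a stability estimate on the
way to gradient estimates on Hermitian manifolds. Uniform ellipticity for
$t<1$ is well known, and is emphasized in \cite{Yuan}. Guan and Wang \cite{GW}
used Caffarelli's form of the Evans--Krylov theorem to bypass the $C^2$
estimate for uniformly elliptic conformal equations, after proving a gradient
estimate by the maximum principle. Writing a concave operator as an infimum of
linear ones is classical; see also \cite{TWWY}. The continuity method is the
framework of \cite{GV}. What we have not found elsewhere is the combination
that removes both derivative computations from the proof of
Theorem \ref{main}.

Section \ref{ellipticity} recalls the standard facts we need. The estimates are
in Sections \ref{C0} and \ref{C2}, and the theorem is proved in
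Section \ref{existence}.

\section{Ellipticity}
\label{ellipticity}
Let $\Gamma$ be the set of symmetric $n\times n$ matrices with eigenvalues in
$\Gamma_k^+$. Write $\langle X,N\rangle=\tr(XN)$, and let $F'$ be the gradient
of $F$ for this inner product. The following is classical \cite{Garding,CNS}.

\begin{proposition}
\label{cone}
The set $\Gamma$ is an open convex cone containing the positive definite
matrices. On $\Gamma$, the function $F$ is smooth, positive, concave and
homogeneous of degree one, and $F'$ is positive definite. Moreover, $F$ extends
continuously by zero to $\partial\Gamma$.
\end{proposition}

By concavity and Euler's identity $\langle F'(N),N\rangle=F(N)$,
\begin{align}
\label{support}
F(X)\leq\langle F'(N),X\rangle\quad\mbox{for all }X,N\in\Gamma,
\quad\mbox{with equality if }X=N.
\end{align}
In particular, $F(X)\leq F(N)$ when $X\leq N$. Taking $X=I$ gives
$\tr F'(N)\geq F(I)\geq1$. Hence $\theta_N=1/\tr F'(N)$ and
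$P_N=\theta_NF'(N)$ satisfy
\begin{align}
\label{P}
0<\theta_N\leq1,\qquad 0<P_N\leq I,\qquad \tr P_N=1.
\end{align}

We use the Evans--Krylov theorem \cite{Evans,Krylov} in its standard form for
Bellman equations. Here $B_\rho$ is the ball of radius $\rho$ about the origin
of $\mathbf{R}^n$.

\begin{theorem}[Evans--Krylov]
\label{EK}
Let $(Q_\iota,c_\iota)$ be a family of pairs consisting of a symmetric
matrix-valued function and a real function on $B_1$. Suppose that
$v\in C^2(B_1)$ solves
\begin{align*}
\inf_\iota\big\{\langle Q_\iota(x),D^2v(x)\rangle+c_\iota(x)\big\}=0
\quad\mbox{in }B_1,
\end{align*}
and that for some $K\geq1$ and all $\iota$,
\begin{align*}
K^{-1}I\leq Q_\iota\leq KI,\qquad
\|Q_\iota\|_{C^1}+\|c_\iota\|_{C^1}+\|v\|_{C^2}\leq K.
\end{align*}
Then $\|v\|_{C^{2,\alpha}(B_{1/2})}\leq C$, where $\alpha\in(0,1)$ and $C$
depend only on $n$ and $K$.
\end{theorem}

This version is due to Safonov \cite{Safonov} and Caffarelli. It is contained in
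\cite[Theorems 6.6 and 8.1]{CC}, because the operator
$G(X,x)=\inf_\iota\{\langle Q_\iota(x),X\rangle+c_\iota(x)\}$ is concave and
uniformly elliptic in $X$, with $|G(X,x)-G(X,y)|\leq C(1+|X|)|x-y|$.
See also \cite[Section 3]{TWWY}.

\section{$C^0$ estimate}
\label{C0}
Instead of bounding a single solution, we bound the difference of two.

\begin{proposition}
\label{stability}
If $w_1,w_2$ are solutions with data $h_1,h_2$, then
\begin{align*}
\|w_1-w_2\|_{C^0}\leq\|h_1-h_2\|_{C^0}.
\end{align*}
\end{proposition}
\begin{proof}
At a maximum point of $w_1-w_2$ we have $dw_1=dw_2$ and
$\nabla^2w_1\leq\nabla^2w_2$, so $W[w_1]\leq W[w_2]$. Since $F$ is monotone,
(\ref{PDE}) gives $w_1+h_1\leq w_2+h_2$ at that point. Thus
$\max(w_1-w_2)\leq\max(h_2-h_1)$. Now exchange the indices.
\end{proof}

\section{$C^1$ and $C^2$ estimates}
\label{C2}
Fix $r_0\in(0,1]$ smaller than the injectivity radius of $M$. For $p\in M$,
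identify $T_pM$ with $\mathbf{R}^n$ by an orthonormal basis. We first check that
Theorem \ref{EK} applies at any scale at which a solution is bounded in $C^2$.

\begin{lemma}
\label{scale}
Let $w$ be a smooth solution with datum $h$, where
$\|w\|_{C^0}+\|h\|_{C^1}\leq L$. Suppose that $0<r\leq r_0$ and
\begin{align}
\label{size}
r^2\big(|\nabla w|^2+|\nabla^2w|\big)\leq1\quad\mbox{on }M.
\end{align}
Then for every $p\in M$ the function $v(x)=w(\exp_p(rx))$ satisfies
$\|v\|_{C^{2,\alpha}(B_{1/2})}\leq C$, where $\alpha\in(0,1)$ and $C$ depend
only on $(M,g)$, $t$ and $L$.
\end{lemma}
\begin{proof}
In this proof, ``bounded'' means bounded on $B_1$ in terms of $(M,g)$, $t$ and
$L$. Let $\phi(x)=\exp_p(rx)$ and $\gamma=r^{-2}\phi^*g$. If $g_{ij}$ and
$A^t_{ij}$ denote components in normal coordinates at $p$, then $\gamma$ and
$\phi^*A^t_g$ have components $g_{ij}(rx)$ and $r^2A^t_{ij}(rx)$. So these two
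tensors, the Christoffel symbols of $\gamma$, and the matrices $\gamma^{-1}$ and
$E=\gamma^{-1/2}$ are bounded in $C^1$. Condition (\ref{size}) says that
$|dv|_\gamma^2+|\nabla_\gamma^2v|_\gamma\leq1$, so $v$ is bounded in $C^2$.

Pulling back (\ref{W}) gives
\begin{align*}
\phi^*W[w]=\nabla_\gamma^2v+a(\Delta_\gamma v)\gamma
+\frac{2-t}{2}|dv|_\gamma^2\gamma-dv\otimes dv-\phi^*A^t_g.
\end{align*}
Since $E\gamma E=I$, the matrix $U=E(\phi^*W[w])E$ has the form
\begin{align}
\label{U}
U=E(D^2v)E+a\tr\big(E(D^2v)E\big)I+Z,
\end{align}
where $Z$ is a quadratic polynomial in $Dv$ with coefficients bounded in $C^1$.
The eigenvalues of $U$ are $r^2$ times those of $W[w]$. Hence $U\in\Gamma$ and
\begin{align*}
F(U)=\psi,\qquad\mbox{where }\psi=r^2e^{2(v+h\circ\phi)}.
\end{align*}
As $v$ is bounded in $C^2$, both $Z$ and $\psi$, viewed as functions of $x$,
are bounded in $C^1$.

By (\ref{support}), $\langle P_N,U(x)\rangle-\theta_N\psi(x)\geq0$ for every
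$N\in\Gamma$, with equality for $N=U(x)$. Substituting (\ref{U}) and using
$\tr P_N=1$, we obtain
\begin{align*}
\inf_{N\in\Gamma}\Big\{\big\langle E(P_N+aI)E,\,D^2v\big\rangle
+\langle P_N,Z\rangle-\theta_N\psi\Big\}=0.
\end{align*}
Here $P_N$ and $\theta_N$ do not depend on $x$. By (\ref{P}), the coefficients
$E(P_N+aI)E$ and $\langle P_N,Z\rangle-\theta_N\psi$ are bounded in $C^1$
uniformly in $N$, and
\begin{align}
\label{unif}
a\gamma^{-1}\leq E(P_N+aI)E\leq(1+a)\gamma^{-1}.
\end{align}
Since $a>0$, Theorem \ref{EK} applies.
\end{proof}

\begin{proposition}
\label{compact}
Let $w_j$ be smooth solutions with data $h_j$, and suppose that $h_j$ converges
in $C^1(M)$. Then $w_j$ is bounded in $C^{2,\alpha}(M)$ for some
$\alpha\in(0,1)$.
\end{proposition}
\begin{proof}
By Proposition \ref{stability}, $w_j$ is Cauchy in $C^0$, so it converges
uniformly to a continuous function $w$. In particular, one constant $L$ in
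Lemma \ref{scale} serves for all $j$. Let
\begin{align*}
m_j=\max_M\big(|\nabla w_j|^2+|\nabla^2w_j|\big),
\end{align*}
and let $p_j$ be a point where the maximum is attained.

Suppose that $m_j$ is unbounded. Passing to a subsequence, we may assume that
$r_j=m_j^{-1/2}\to0$ and $p_j\to p$. The functions
$v_j(x)=w_j(\exp_{p_j}(r_jx))$ converge uniformly on $B_1$ to the constant
$w(p)$. By Lemma \ref{scale} they are bounded in $C^{2,\alpha}(B_{1/2})$ for
large $j$, so by the Arzel\`a--Ascoli theorem they converge to this constant in
$C^2(B_{1/2})$. This contradicts
\begin{align*}
|Dv_j(0)|^2+|D^2v_j(0)|=r_j^2m_j=1.
\end{align*}

Hence $m_j$ is bounded, and (\ref{size}) holds for all $w_j$ with one fixed
$r$. Lemma \ref{scale}, applied with this $r$ at each point of $M$, gives the
$C^{2,\alpha}$ bound.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{existence}
Uniqueness is the case $h_1=h_2$ of Proposition \ref{stability}.

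For existence, note that $W[0]=-A^t_g\in\Gamma_k^+$. Put
\begin{align*}
h_s=\frac{1-s}{2}\log F(-A^t_g)+\frac{s}{2}\log(-f),
\end{align*}
and let $S$ be the set of $s\in[0,1]$ for which there is a smooth solution with
datum $h_s$. The function $w=0$ shows that $0\in S$. Equation (\ref{PDE}) is
elliptic at every solution, so any $C^{2,\alpha}$ solution with smooth datum is
smooth, by Schauder theory \cite[Lemma 17.16]{GT}.

The set $S$ is open. Indeed, the condition $W[w]\in\Gamma_k^+$ is open in
$C^2$, and the linearization of $F(W[w])-e^{2(w+h_s)}$ at a smooth solution is
\begin{align*}
\mathcal{L}\varphi=\big\langle F'+a(\tr F')g,\nabla^2\varphi\big\rangle
+\langle Y,\nabla\varphi\rangle-2e^{2(w+h_s)}\varphi,
\end{align*}
where $F'=F'(W[w])$ and $Y$ is a smooth vector field. This operator is elliptic
and its zeroth order coefficient is negative. By the maximum principle and
Schauder theory, it is an isomorphism from $C^{2,1/2}(M)$ onto $C^{0,1/2}(M)$,
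and the implicit function theorem applies.

The set $S$ is closed. Let $s_j\in S$ tend to $s$. By
Proposition \ref{compact}, a subsequence of the corresponding solutions $w_j$
converges in $C^2$ to some $w\in C^{2,\alpha}(M)$. Then $W[w]$ lies in the
closure of $\Gamma_k^+$, and $F(W[w])=e^{2(w+h_s)}>0$. Since $F$ vanishes on the
boundary of the cone, $W[w]\in\Gamma_k^+$. Thus $w$ is a solution, it is smooth,
and $s\in S$.

Therefore $S=[0,1]$, and the solution for $s=1$ gives the required metric.
\qed

\section{Remarks on the hypotheses}
The strict inequality $t<1$ was needed only for the lower bound in
(\ref{unif}). The only properties of $\sigma_k^{1/k}$ that we used are its
orthogonal invariance and Proposition \ref{cone}, together with the harmless
normalization $F(I)\geq1$. The same proof therefore works for any orthogonally
invariant pair $(F,\Gamma)$ with these properties, such as
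$(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k^+$ for $1\leq l<k$.
Related results for general operators are proved in \cite{Yuan,Zhang}.

Finally, as observed in \cite{GV}, the cone condition on $\tilde g$ follows
from the polynomial form $\sigma_k(W[w])=|f|^ke^{2kw}$ of the equation.
At a minimum point of $w$ we have $W[w]\geq-A^t_g$, so $W[w]\in\Gamma_k^+$
there. Since $M$ is connected and $\sigma_k(W[w])$ never vanishes,
$W[w]\in\Gamma_k^+$ everywhere. Uniqueness thus holds among all $C^2$ solutions
of the polynomial equation.

\end{document}
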